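\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title[Ranks and enumeration of transformation semigroups]{The Largest Rank and the Asymptotic Enumeration of Transformation Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_n$ be the monoid of all maps on $n$ points, and put
\[c=\frac{1}{\sqrt{2\pi(e-2)}}\left(\frac1{e-1}+\frac1{1+(e-1)^2}\right)=0.3930\ldots\]
We prove that every subsemigroup of $T_n$ can be generated by $(c+o(1))n^{n-1/2}$ elements, and that some need that many. We also prove that $T_n$ has $2^{(c+o(1))n^{n-1/2}}$ subsemigroups. These are the semigroup counterparts of the McIver--Neumann theorem and of Pyber's conjecture on permutation groups. Almost all subsemigroups need half the maximum number of generators and have trivial normalizer in $S_n$. The constant comes from a new extremal theorem on chains of families of sets. We close with some problems.
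\end{abstract}

\maketitle

\section{Introduction}

Write $T_n$ for the monoid of all maps on $[n]=\{1,\ldots,n\}$, acting on the right, and $S_n$ for the symmetric group. A map $z$ has an image $\im z$, a kernel $\ker z$ (a partition of $[n]$), and a rank $|\im z|$. The \emph{rank} $d(S)$ of a semigroup $S$ is the least size of a generating set. A set of maps is \emph{independent} if no member is a product of the others. We denote by $d(n)$ the largest rank of a subsemigroup of $T_n$, and by $s(n)$ the number of subsemigroups.

Ara\'ujo and Cameron \cite{AC} determined ranks and automorphism groups for transformation semigroups whose group of units is sufficiently homogeneous. Here we study ranks with no hypothesis on the semigroup at all. For permutation groups the corresponding questions have precise answers.

\begin{thm}[\cite{McIN}]
For $n>3$, every subgroup of $S_n$ is generated by $\lfloor n/2\rfloor$ elements, and this is best possible.
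\end{thm}

Pyber \cite{Py} showed that $S_n$ has $2^{\Theta(n^2)}$ subgroups and conjectured the constant in the exponent. Roney-Dougal and Tracey proved his conjecture.

\begin{thm}[\cite{RT}]
The group $S_n$ has $2^{(1/16+o(1))n^2}$ subgroups.
\end{thm}

For semigroups, East, Egri-Nagy and Mitchell \cite{EEM} enumerated the subsemigroups of $T_n$ for $n\le4$. Cameron, Gadouleau, Mitchell and P\'eresse \cite[Section 9]{CGMP} raised the problem of finding $d(n)$ and $s(n)$, and gave lower bounds of order $n^{n-1/2}$ for $d(n)$ and $\log_2s(n)$. We know of no published upper bound of the form $o(n^n)$ for either quantity. Our aim is to find both asymptotically. Let $c$ be the constant displayed in the abstract.

\begin{thm}\label{t:rank}
We have $d(n)=(c+o(1))n^{n-1/2}$. The same formula gives the largest size of an independent subset of $T_n$.
\end{thm}

\begin{thm}\label{t:count}
We have $s(n)=2^{(c+o(1))n^{n-1/2}}$. The same formula gives the number of isomorphism types of subsemigroups of $T_n$.
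\end{thm}

Because the upper and lower bounds agree, they also yield information on a typical semigroup.

\begin{thm}\label{t:typical}
A proportion $1-o(1)$ of the subsemigroups $S$ of $T_n$ satisfy
\[d(S)=(c/2+o(1))n^{n-1/2}\qquad\text{and}\qquad N_{S_n}(S)=1.\]
\end{thm}

All the upper bounds come from the following statement.

\begin{thm}\label{t:cont}
There is a collection of $2^{O(n^{n-2})}$ pairs $(B,C)$ of subsets of $T_n$, each with $|C|\le(c+o(1))n^{n-1/2}$, with the following property. For every subsemigroup $S$ of $T_n$, some pair satisfies
\[B\subseteq S\subseteq B\cup C,\]
and $B$ lies in a semigroup generated by $O(n^{n-2})$ elements of $S$.
\end{thm}

In the language of \cite{BMS,ST}, the sets $C$ are containers, although we do not use the theorems of those papers. The idea of the proof is as follows. If $S$ induces a large group on a set $X$, then the maps in $S$ with image $X$ fall into few orbits and are cheap to describe. The other maps are restricted by the order in which $S$ moves tuples of points. The number of maps that survive this restriction depends on how nearly a family of sets supplies transversals for a random partition.

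Our construction develops that of \cite{CGMP}, which uses maps of a single rank having a given point as a kernel class and outside the image. The reduction to a bounded set of points follows the junta method of Dinur and Friedgut \cite{DF}, and rests on a theorem of Mossel \cite{Mo}. Revealing points in random order, as we do in Section~\ref{s:trans}, is related to the argument of Eldan, Wigderson and Wu \cite{EWW}. Shifting and the random walk argument in Section~\ref{s:ext} are taken from Frankl \cite{Fr}.

In Section~\ref{s:trans} we find transversals of random partitions in dense families of sets, and in Section~\ref{s:junta} we show that the obstructions lie in a bounded set of points. Section~\ref{s:ext} solves the resulting extremal problem. These results are applied to semigroups in Section~\ref{s:lower} (the construction) and Section~\ref{s:upper} (Theorem~\ref{t:cont}). Section~\ref{s:main} deduces the other theorems, and the last section lists some problems.

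\section{Transversals of random partitions}\label{s:trans}

Throughout, $p=1/e$, $q=1-p$, and $n$ is sufficiently large. The \emph{density} of a family of $k$-sets is the proportion of all $k$-sets that it contains, and similarly for other objects. The measure $\mu_a$ is the law of a random set containing each point independently with probability $a$. A \emph{partial transversal} of a partition $P$ meets each block at most once. We write $\Sigma(P)$ for the set of points that form singleton blocks of $P$.

Let $N(n,l)$ be the number of maps of rank $l$, and let $M=\max_lN(n,l)$. The local limit theorem for random allocations \cite[Chapter II]{KSC} states that, uniformly in $l$,
\begin{equation}\label{e:llt}
N(n,l)=\frac{n^{n-1/2}}{\sqrt{2\pi\sigma^2}}\left(e^{-(l-qn)^2/(2\sigma^2n)}+o(1)\right),\qquad \sigma^2=\frac{e-2}{e^2}.
\end{equation}
Call $l$ \emph{central} if $N(n,l)\ge n^{n-2}$. Call a partition of $[n]$ \emph{typical} if its numbers of blocks and of singleton blocks are within $n^{2/3}$ of $qn$ and $pn$ respectively, it has at least $n/6$ blocks of size $2$, and no block is larger than $\log n$.

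For the kernel of a random map, these three counts have means $qn$, $pn$ and $pn/2$, up to $O(1)$. Changing one value of the map alters each by at most $2$. A block larger than $\log n$ occurs with probability at most $n/\lceil\log n\rceil!$. So, by the bounded differences inequality, the kernel is typical with probability at least $1-n^{-10}$. Hence a central $l$ satisfies $|l-qn|\le n^{2/3}$, and a random partition with $l$ blocks is then typical with probability at least $1-n^{-8}$.

The main result of this section is the following.

\begin{thm}\label{t:trans}
There is an absolute constant $C_0$ with the following property. Let $\Pi$ be a partition of $[n]$ into $k$ blocks of size at most $2\log n$, at least $n/10$ of which have size $2$. Let $\cX$ be a family of $m$-sets of density $b\ge1/n$, where $|m-k|\le n/100$, and let $0\le x\le\log n$. Choose $g\in S_n$ at random.

With probability at least $1-e^{-x}-n^{-0.9}$, we can delete at most $C_0(x+\log(1/b))$ singleton blocks from $\Pi g$ so that some $X\in\cX$ avoids the deleted blocks, and either contains or is contained in a transversal of the remaining blocks.
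\end{thm}

We recall some facts about real functions on the $k$-subsets of an $n$-set (see \cite{Fi}). Norms are taken with respect to the uniform probability measure. The space of these functions is the orthogonal sum of pairwise non-isomorphic, absolutely irreducible $S_n$-modules $V_d$, for $0\le d\le\min(k,n-k)$, of dimension $\binom nd-\binom n{d-1}$. In terms of the indicators $x_a$ of the points, $V_d$ is generated by
\begin{equation}\label{e:hd}
h_d=\prod_{i=1}^d(x_{2i-1}-x_{2i}),\qquad\text{where }\ \|h_d\|^2=\frac{2^d(k)_d(n-k)_d}{(n)_{2d}}
\end{equation}
and $(k)_d$ is the falling factorial. The module generated by $h_d$ as a polynomial is also irreducible. Let $\varphi_d$ denote the component of $\varphi$ in $V_d$. If $U$ is an equivariant linear map into a space with an invariant inner product, then Schur's lemma gives
\begin{equation}\label{e:schur}
\|U\varphi\|^2=\sum_d\sigma_d^2\|\varphi_d\|^2,\qquad\text{where }\ \sigma_d=\|Uh_d\|/\|h_d\|.
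\end{equation}

\begin{lem}\label{l:match}
Fix $A>0$. Given a family of $\nu$-subsets of a $2\nu$-set with density $b\ge\nu^{-A}$, a random partition into pairs has a transversal in the family with probability $1-O(\nu^{-0.95})$.
\end{lem}

\begin{proof}
Let $\varphi$ be the indicator of the family, and let $U\varphi(P)$ be the average of $\varphi$ over the transversals of $P$. By Chebyshev's inequality and \eqref{e:schur}, the probability that $U\varphi(P)=0$ is at most $b^{-2}\sum_{d\ge1}\sigma_d^2\|\varphi_d\|^2$.

The Markov chain $U^*U$ moves from $X$ to each of the $\binom\nu j^2$ sets meeting $X$ in $j$ points with probability $2^{-\nu}/\binom\nu j$. Therefore
\[\sum_d\sigma_d^4\dim V_d=\operatorname{tr}\big((U^*U)^2\big)=(\nu+1)\binom{2\nu}\nu4^{-\nu}\le\nu+1.\]
Since $\dim V_d\ge\binom{2\nu}d/(\nu+1)$, there is $d_0=d_0(A)$ such that $\sigma_d^2\le\nu^{-A-1}$ for all $d>d_0$. As $\|\varphi\|^2=b$, these terms contribute at most $1/\nu$.

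Let $1\le d\le d_0$. We have $Uh_d(P)=0$ unless some pair of $P$ lies inside $\{1,\ldots,2d\}$, so $\sigma_d^2=O(1/\nu)$. Regard $\varphi_d$ as a polynomial in the module generated by $h_d$. By Schur's lemma and \eqref{e:hd}, its $L^2$ norm on the uniform cube $\{0,1\}^{2\nu}$ is $(1+o(1))\|\varphi_d\|$. On the cube, the $L^r$ norm of a polynomial of degree $d$ is at most $(r-1)^{d/2}$ times its $L^2$ norm, for $r\ge2$ \cite[Theorem 9.21]{OD}. The $\nu$-sets make up at least $1/(2\nu+1)$ of the cube, so $\|\varphi_d\|_r=O(\nu^{1/r})\|\varphi_d\|$ for fixed $r$. By H\"older's inequality,
\[\|\varphi_d\|^2=\langle\varphi,\varphi_d\rangle\le b^{1-1/r}\|\varphi_d\|_r.\]
Taking $r=40(A+1)$ gives $\|\varphi_d\|^2/b^2=O(\nu^{0.05})$, and the lemma follows.
\end{proof}

The next lemma is a form of the level-one inequality (compare \cite[Section 5.4]{OD}).

\begin{lem}\label{l:level}
Let $X$ be a random member of a family of $K$-subsets of an $N$-set with density $e^{-\Phi}$. Put $w_y=\Prob(y\in X)-K/N$. Then the mean $W$ of $w_y^2$ over all points $y$ is at most $4\Phi/N$.
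\end{lem}

\begin{proof}
We have $\sum_yw_y=0$, so $L(X)=\frac12\sum_{y\in X}w_y$ has mean $NW/2$ on the family. By Maclaurin's inequality, the mean of $e^L$ over all $K$-sets is at most
\[\Big(\frac1N\sum_ye^{w_y/2}\Big)^K\le(1+W/4)^K\le e^{NW/4}.\]
Jensen's inequality now gives $NW/2\le\Phi+NW/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:trans}]
We reveal the values of $g$ one at a time, and declare each revealed point \emph{in} or \emph{out}. The \emph{current family} consists of the traces, on the $N$ unrevealed points, of the members of $\cX$ that agree with all declarations so far. These traces have a common size $K$. Write $e^{-\Phi}$ for their density.

The \emph{preferred} status of a point is ``in'' if it comes from a singleton block, and ``out'' otherwise. Let $\beta\in\{K/N,1-K/N\}$ be the proportion of all $K$-sets that give the next point $y$ its preferred status, and let $a\beta$ be the proportion in the current family. If $a\ge1/2$, we give $y$ its preferred status. Otherwise we give it the other status, and call this an \emph{exception}.

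We reveal all singleton blocks and no blocks of size $2$. In a larger block we reveal all but two points; if an exception occurs among them, we reveal the last two as well. Put $\gamma=\log(41/40)$ and
\[\Psi=\Phi+\gamma\cdot(\text{number of exceptions}),\qquad\Lambda=e^{C_1}(x+\log(1/b)),\]
where $C_1=128000$. The process \emph{fails}, and stops, if $\Psi>\Lambda$ or if two exceptions occur in one block.

Let $k_2\ge n/10$ be the number of blocks of size $2$. Before failure there are $O(\log n)$ exceptions, at most $k-k_2$ points are in, and at most $n-k-k_2+O(\log n)$ points are out. Hence $K$ and $N-K$ are at least $n/20$, and $\beta\ge1/20$. Given the past, $y$ is uniformly distributed, so $\E a=1$. By Lemma~\ref{l:level},
\begin{equation}\label{e:var}
\E(a-1)^2\le16000\,\Psi/n.
\end{equation}

An exception multiplies the density by $(1-a\beta)/(1-\beta)\ge41/40$, so it does not increase $\Psi$. Any other step adds $-\log a$ to $\Psi$. In both cases, for $0<s\le1$, the increment $\Delta$ satisfies
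\[e^{s\Delta}\le1-s(a-1)+8s(a-1)^2.\]
(For $a\ge1/2$ use Taylor's theorem; for $a<1/2$ the right side is at least $1$.) Thus $\E e^{s\Delta}\le e^{sC_1\Psi/n}$. Let $\Psi_i$ be the value after $i$ steps, and put $s_i=(1+C_1/n)^{-i}$. Then $e^{s_i\Psi_i}$ is a supermartingale with initial value $1/b$, and $s_i\ge e^{-C_1}$ for $i\le n$. By the maximal inequality, $\Psi$ ever exceeds $\Lambda$ with probability at most $e^{-x}$.

By \eqref{e:var}, each step before failure is an exception with conditional probability $O(\log n/n)$. The squares of the block sizes sum to at most $2n\log n$. So the second kind of failure has probability $O((\log n)^3/n)$.

Suppose that the process does not fail. Delete the singleton blocks in which exceptions occurred; there are at most $\Lambda/\gamma$ of them. Each other block either is fully revealed and has exactly one point in, or has two unrevealed points and no point in. The unrevealed points are thus partitioned uniformly at random into $\nu\ge n/10$ pairs.

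The current family has density at least $e^{-\Lambda}=n^{-O(1)}$. By double counting, the $\nu$-sets that contain or are contained in one of its members have at least this density. By Lemma~\ref{l:match}, one of them is a transversal of the pairs with probability $1-O(n^{-0.95})$. Adding the points declared in, we obtain the theorem with $C_0=e^{C_1}/\gamma$.
\end{proof}

A \emph{flag} is an ordering of the points of $[n]$. For a non-empty set $F$ of flags and a partition $P$ with $l$ blocks, let $t(P,F)$ be the least $t\ge0$ such that the first $l-t$ entries of some flag in $F$ form a partial transversal of $P$.

\begin{cor}\label{c:tail}
Let $l$ be central, let $P$ be a random partition with $l$ blocks, and let $F$ have density at least $u\ge1/n$. Then, for all integers $r\ge1$,
\[\Prob(t(P,F)\ge r)\le u^{-1}e^{-(r-1)/C_0}+n^{-0.8}.\]
\end{cor}

\begin{proof}
Put $t=\min(r-1,\lceil2C_0\log n\rceil)$ and $x=\min(\log n,t/C_0-\log(1/u))$. If $x<0$, the bound exceeds $1$. Otherwise condition on the block sizes of $P$, assumed typical. Apply Theorem~\ref{t:trans} to the initial $(l-t)$-sets of the flags in $F$, which have density at least $u$. At least $l-t$ blocks remain after the deletion, so the set obtained is a partial transversal. The total probability of failure is at most $e^{-x}+n^{-0.9}+n^{-8}$, as required.
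\end{proof}

\section{Reduction to a bounded set of points}\label{s:junta}

Corollary~\ref{c:tail} gives the right order of magnitude for $t(P,F)$, but we need a sharp estimate. For a set $B$ and a family $\cA$, put
\[\dist(B,\cA)=\min_{A\in\cA}|B\setminus A|,\]
with the value $\infty$ if $\cA$ is empty. We prove the following.

\begin{thm}\label{t:junta}
Fix $N\ge1$ and $\eta>0$, and let $n$ be large in terms of $N$ and $\eta$. Let $F_1\subseteq\cdots\subseteq F_N$ be non-empty sets of flags. Then there are a set $J\subseteq[n]$, of size bounded in terms of $N$ and $\eta$, and families $\cA_1\subseteq\cdots\subseteq\cA_N$ of subsets of $J$ such that, for each $i$:
\begin{enumerate}
\item $\mu_q(\cA_i)$ is at least the density of $F_i$ minus $2\eta$;
\item for all central $l$ and all $r\ge1$, a random partition $P$ with $l$ blocks satisfies
\[\Prob(t(P,F_i)\ge r)\le\mu_p\{B\subseteq J:\dist(B,\cA_i)\ge r\}+2\eta.\]
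\end{enumerate}
\end{thm}

Let $f$ be a real function on the subsets of a finite set, and let $\hat f(T)$ be its coefficients in the orthonormal Fourier basis for $\mu_q$ \cite[Section 8.4]{OD}. Call $f$ \emph{$\zeta$-regular} if, for every point $a$,
\[\sum_{T\ni a,\ |T|\le1/\zeta}\hat f(T)^2\le\zeta.\]
Let $Q$ have law $\mu_q$. Obtain $Q'\subseteq Q$ by keeping each point of $Q$ independently with probability $p/q$, so that $Q'$ has law $\mu_p$. The events $a\in Q$ and $a\in Q'$ have correlation $p/q<1$. The next statement is therefore a special case of Mossel's Gaussian lower bound.

\begin{thm}[{\cite[Theorem 1.14 and Proposition 1.15]{Mo}}]\label{t:mossel}
For every $\eta>0$ there are $\delta,\zeta>0$, independent of the ground set, with the following property. If $f$ and $g$ take values in $[0,1]$, $f$ is $\zeta$-regular, $\E f(Q)\ge\eta$ and $\E g(Q')\ge\eta$, then $\E f(Q)g(Q')\ge\delta$.
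\end{thm}

For $A\subseteq J\subseteq[n]$, write $f_A$ for the function $Y\mapsto f(A\cup Y)$ on the subsets of $[n]\setminus J$. We use a version of Jones's regularity lemma \cite{Jo}, and include its short proof.

\begin{lem}\label{l:reg}
Let $f_1,\ldots,f_N$ be functions from the subsets of $[n]$ to $[0,1]$. There is a set $J$, of size bounded in terms of $N$, $\eta$ and $\zeta$, such that the sets $A\subseteq J$ for which some $(f_i)_A$ is not $\zeta$-regular have $\mu_q$-measure at most $\eta$.
\end{lem}

\begin{proof}
Consider the quantity
\[\sum_i\sum_T2^{-|T\setminus J|}\hat f_i(T)^2=\sum_i\E_A\sum_{T\subseteq[n]\setminus J}2^{-|T|}\widehat{(f_i)_A}(T)^2,\]
which lies in $[0,N]$. If $J$ does not have the required property, add to it one point witnessing irregularity for each bad $A$. The weight of each $T$ that contains a new point is at least doubled. So the quantity increases by at least $\eta\zeta2^{-1/\zeta}$. Starting from $J=\emptyset$, this can happen only a bounded number of times.
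\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:junta}]
Give the points of $[n]$ independent uniform heights in $[0,1]$. Let $\xi$ be the flag listing them by increasing height, and let $Q$ be the set of points of height less than $q$. Put $f_i(Q)=\Prob(\xi\in F_i\mid Q)$. Take $\delta,\zeta$ from Theorem~\ref{t:mossel} and $J$ from Lemma~\ref{l:reg}. Let $\cA_i$ consist of the sets $A\subseteq J$ such that $(f_j)_A$ is $\zeta$-regular for all $j$, and $\E(f_i)_A\ge\eta$. These families are nested and satisfy (1).

To prove (2), we may assume that $\cA_i\ne\emptyset$. Condition on the block sizes of $P$, assumed typical, and on $B=\Sigma(P)\cap J$. The law of $B$ differs from $\mu_p$ by $o(1)$. Choose $A\in\cA_i$ with $t=|B\setminus A|$ as small as possible. It suffices to show that $t(P,F_i)\le t$ with probability at least $1-\eta-o(1)$.

Put $\Omega=[n]\setminus J$, $m=l-t-|A|$ and $s=|\Sigma(P)\setminus J|$. Then $m=qn+o(n)$ and $s=pn+o(n)$. Let $\cY$ be the family of $m$-sets $Y\subseteq\Omega$ for which $A\cup Y$ is an initial set of a flag in $F_i$. Call an $s$-subset of $\Omega$ \emph{poor} if less than a proportion $\delta/2$ of its $m$-supersets in $\Omega$ lie in $\cY$.

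We claim that the poor sets have density less than $\eta$. Suppose not, and let $\psi$ be their indicator. Condition the heights on $Q\cap J=A$. Let $Y$ be the set of the $m$ lowest points of $\Omega$, and define two random $s$-sets:
\begin{itemize}
\item $\Sigma_1$ is a random $s$-subset of $Y$;
\item $\Sigma_2$ is obtained by keeping each point of $Q\cap\Omega$ with probability $p/q$, which gives a set $Q'$, and then adding or deleting random points to reach size $s$.
\end{itemize}
With probability $1-o(1)$, the set $A\cup Y$ is an initial set of $\xi$. Hence
\[\Prob(\xi\in F_i,\ \Sigma_1\text{ poor})\le\delta/2+o(1).\]
Theorem~\ref{t:mossel}, applied to $(f_i)_A$ and $g(Q')=\E(\psi(\Sigma_2)\mid Q')$, gives
\[\Prob(\xi\in F_i,\ \Sigma_2\text{ poor})\ge\delta.\]

Let $U_j\varphi$ be the conditional expectation of $\varphi(\Sigma_j)$ given the heights. The two probabilities above differ by at most $\|(U_1-U_2)\psi\|$. So the claim will follow once we show that $\|U_1-U_2\|=o(1)$. Both operators commute with the symmetric group on $\Omega$, so by \eqref{e:schur} we may consider each $V_d$ separately.

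We have $U_1h_d=h_d(Y)\,(s)_d/(m)_d$. By \eqref{e:hd}, the norm of $U_1$ on $V_d$ is at most $(s/m)^{d/2}$. Next, the contraction $\varphi\mapsto\E(\varphi(\Sigma_2)\mid Q')$ maps $V_d$ to functions orthogonal to all polynomials of degree less than $d$, since these polynomials involve only $V_0,\ldots,V_{d-1}$. Taking the expectation given $Q$ multiplies Fourier coefficients of degree $j$ by $(p/q)^j$. So the norm of $U_2$ on $V_d$ is at most $(p/q)^d$.

Now fix $d$. Given the heights, the traces of $\Sigma_1$ and $\Sigma_2$ on $2d$ fixed points have asymptotically the same law: each point of height less than $q$ is included independently with probability $p/q$. So $\|(U_1-U_2)h_d\|=o(1)$, while $\|h_d\|$ is bounded away from $0$. Together with the two bounds for large $d$, this proves the claim.

Finally, condition on $\Sigma=\Sigma(P)$, and suppose that $\Sigma\setminus J$ is not poor. Consider the sets $(A\cup Y)\setminus\Sigma$, where $\Sigma\setminus J\subseteq Y\in\cY$. They are subsets of $[n]\setminus\Sigma$ of size $l-|\Sigma|$, which is the number of non-singleton blocks of $P$. Since $|J|$ is bounded, their density is bounded away from $0$. Apply Theorem~\ref{t:trans} on $[n]\setminus\Sigma$, where there are no singleton blocks to delete. With probability $1-o(1)$, one of these sets is a transversal of the non-singleton blocks. Then $A\cup Y$ is a partial transversal of $P$ of size $l-t$, and $t(P,F_i)\le t$.
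\end{proof}

\section{Chains of families of sets}\label{s:ext}

In this section we solve the extremal problem that determines $c$. Put
\[\theta=\frac{p^2}{p^2+q^2},\qquad\rho=\frac\theta{1-\theta}=\frac{p^2}{q^2},\qquad\omega=\frac{p^2}q+p\theta=0.3071\ldots\]
Then
\begin{equation}\label{e:omega}
\omega=p\omega+p^2+pq\theta,
\end{equation}
and \eqref{e:llt} gives $\omega M=(c+o(1))n^{n-1/2}$. For a family $\cA$ of subsets of a finite set, let $D(\cA)$ be the mean of $\dist(\Sigma,\cA)$, where $\Sigma$ has law $\mu_p$.

\begin{thm}\label{t:ext}
If $\cA_1\subseteq\cdots\subseteq\cA_N$ are families of subsets of a finite set, and $\mu_q(\cA_i)\ge i/N$ for all $i$, then
\[\frac1N\sum_{i=1}^ND(\cA_i)\le\omega.\]
\end{thm}

A family is \emph{$t$-intersecting} if any two members, equal or not, share at least $t$ points. We shall use the biased Erd\H os--Ko--Rado theorem: a $1$-intersecting family has $\mu_\theta$-measure at most $\theta$, because $\theta\le1/2$ (see \cite{Fri}). We also need the following lemma.

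\begin{lem}\label{l:walk}
Let $\cG$ be a $t$-intersecting family of subsets of $[m]$, where $t\ge1$. Suppose that $\cG$ is closed under taking supersets and under replacing a point by a smaller point outside the set. Then $\mu_\theta(\cG)\le\rho^t\mu_{1-\theta}(\cG)$.
\end{lem}

\begin{proof}
Associate with $B$ the walk whose $i$th step is $+1$ if $i\in B$, and $-1$ otherwise. As in \cite{Fr}, the walk of each $B\in\cG$ reaches height $t$. For otherwise $\cG$ would contain the sets formed by the first $|B|$ terms of the sequences
\[1,\ldots,t-1,\,t+1,\,t+3,\ldots\qquad\text{and}\qquad1,\ldots,t-1,\,t,\,t+2,\ldots,\]
and these share only $t-1$ points.

Classify the members of $\cG$ by their walks up to the first visit to height $t$. The probability of such an initial walk under $\mu_\theta$ is $\rho^t$ times its probability under $\mu_{1-\theta}$. Its continuations in $\cG$ are closed under taking supersets, so their $\mu_\theta$-measure is at most their $\mu_{1-\theta}$-measure. Now sum over the initial walks.
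\end{proof}

Let $\tau$ be a real function on the subsets of $[m]$, and put
\[g_\tau(\Sigma,X)=\min\{|\Sigma\setminus Y|:\tau(Y)\le\tau(X)\}.\]
In the rest of this section, $\Sigma$ and $X$ are independent, with laws $\mu_p$ and $\mu_q$. Call $\tau$ \emph{compressed} if its value does not increase when a point is deleted, or when a point is replaced by a larger point outside the set.

\begin{lem}\label{l:ind}
If $\tau$ is compressed, then $\E g_\tau\le\omega$.
\end{lem}

\begin{proof}
We use induction on $m$; the case $m=0$ is trivial. For $Y\subseteq\{2,\ldots,m\}$, put $\tau_0(Y)=\tau(Y)$ and $\tau_1(Y)=\tau(Y\cup\{1\})$. Both functions are compressed, and $\tau_0\le\tau_1$. From now on, $\Sigma$ and $X$ are random subsets of $\{2,\ldots,m\}$. Put
\[g'(\Sigma,X)=\min\{|\Sigma\setminus Y|:\tau_0(Y)\le\tau_1(X)\}.\]
Writing $[\,\cdot\,]$ for the indicator of an event, we have
\begin{align*}
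g_\tau(\Sigma,X)&=g_{\tau_0}(\Sigma,X),\\
g_\tau(\Sigma\cup\{1\},X)&\le g_{\tau_0}(\Sigma,X)+1-[\tau_1(\Sigma)\le\tau_0(X)],\\
g_\tau(\Sigma,X\cup\{1\})&=g'(\Sigma,X),\\
g_\tau(\Sigma\cup\{1\},X\cup\{1\})&\le g'(\Sigma,X)+[\tau_1(\Sigma)>\tau_1(X)].
\end{align*}
In the two inequalities, omitting the point $1$ costs at most $1$, and the left side is $0$ when $\Sigma\cup\{1\}$ is itself admissible in the minimum. The four cases have probabilities $pq$, $p^2$, $q^2$ and $pq$. So, with $L=\Prob(\tau_1(\Sigma)\le\tau_0(X))$,
\[\E g_\tau\le p\,\E g_{\tau_0}+p^2+pq\,\Prob(\tau_1(\Sigma)>\tau_1(X))+q\,\E g'-p^2L.\]
By induction and \eqref{e:omega}, it is enough to prove that
\begin{equation}\label{e:two}
\Prob(\tau_1(\Sigma)>\tau_1(X))\le\theta\qquad\text{and}\qquad q\,\E g'\le p^2L.
\end{equation}

Condition on $I=\Sigma\cap X$ and on the symmetric difference $\Delta$ of $\Sigma$ and $X$. Then $\Sigma=\Sigma_B$ and $X=X_B$, where
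\[\Sigma_B=I\cup B,\qquad X_B=I\cup(\Delta\setminus B),\]
and $B\subseteq\Delta$ has law $\mu_\theta$. Note that $\Sigma_B\setminus X_{B'}=B\cap B'$.

The sets $B$ with $\tau_1(\Sigma_B)>\tau_1(X_B)$ form a $1$-intersecting family. Indeed, two disjoint members $B,B'$ would give
\[\tau_1(\Sigma_B)>\tau_1(X_B)\ge\tau_1(\Sigma_{B'})>\tau_1(X_{B'})\ge\tau_1(\Sigma_B).\]
This proves the first part of \eqref{e:two}.

For $t\ge1$, let $\cG_t=\{B:g'(\Sigma_B,X_B)\ge t\}$. Suppose that we enlarge $B$, or replace one of its points by a smaller point of $\Delta$. Since $\tau$ is compressed, this does not increase $\tau_1(X_B)$, and it does not decrease the distance from $\Sigma_B$ to any family $\{Y:\tau_0(Y)\le a\}$. So $\cG_t$ has the closure properties required in Lemma~\ref{l:walk}.

We show that $\cG_t$ is $(t+1)$-intersecting. Let $B,B'\in\cG_t$, with $\tau_1(X_{B'})\le\tau_1(X_B)$. Taking $Y=X_{B'}$ in the definition of $g'(\Sigma_B,X_B)$ shows that $B\cap B'$ contains a point $j$. Now take $Y=X_{B'}\cup\{j\}$, which arises from $X_{B'}\cup\{1\}$ on replacing $1$ by $j$. Then $\tau_0(Y)\le\tau_1(X_{B'})$, and hence $t\le|\Sigma_B\setminus Y|=|B\cap B'|-1$.

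Lemma~\ref{l:walk} now gives
\[\sum_{t\ge1}\mu_\theta(\cG_t)\le\frac{\rho^2}{1-\rho}\,\mu_{1-\theta}(\cG_1).\]
If $B\in\cG_1$, then $\tau_1(X_B)<\tau_0(\Sigma_B)$. Complementing $B$ in $\Delta$ exchanges $\Sigma_B$ with $X_B$, and $\mu_{1-\theta}$ with $\mu_\theta$. So the mean of $\mu_{1-\theta}(\cG_1)$ over $I$ and $\Delta$ is at most $L$. Therefore
\[q\,\E g'\le\frac{q\rho^2}{1-\rho}L=\frac{\rho}{q(1-\rho)}\,p^2L.\]
Since $\rho/(1-\rho)<0.52<q$, the second part of \eqref{e:two} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ext}]
Closing each $\cA_i$ under taking subsets does not change $D(\cA_i)$. So assume that this has been done.

For $a<b$, the usual shift of a family replaces $a$ by $b$ in each member containing $a$ but not $b$, unless the resulting set is already in the family. It preserves inclusions between families, closure under subsets, and the number of members of each size. The upper shadow of the shifted family lies in the shift of the upper shadow (see \cite{Fr}). The sets at distance at most $t$ from $\cA_i$ are obtained by adjoining the upper shadow $t$ times, so shifting does not increase their measure. Hence it does not decrease $D(\cA_i)$.

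Apply the same shifts to all the $\cA_i$ until none has any effect. Then $\tau(X)=\min\{i:X\in\cA_i\}$ is compressed. We have $\Prob(\tau(X)\le i)\ge i/N$, and $D(\cA_i)$ is non-increasing in $i$. So, by Lemma~\ref{l:ind},
\[\frac1N\sum_iD(\cA_i)\le\E D(\cA_{\tau(X)})=\E g_\tau\le\omega.\qedhere\]
\end{proof}

The lexicographic order shows that $\omega$ cannot be improved.

\begin{lem}\label{l:lex}
For $A\subseteq[m]$, let $\tau(A)=\sum_{a\in A}2^{m-a}$. Then $\E g_\tau\to\omega$ as $m\to\infty$.
\end{lem}

\begin{proof}
Put $\omega_m=\E g_\tau$ and $\theta_m=\Prob(\tau(\Sigma)>\tau(X))$. Every set avoiding $1$ precedes every set containing $1$. So, in the proof of Lemma~\ref{l:ind}, we have $g'=0$ and $L=0$, and equality holds in all four cases. Thus
\[\omega_m=p\omega_{m-1}+p^2+pq\theta_{m-1},\qquad\theta_m=p^2+2pq\theta_{m-1}.\]
Hence $\theta_m\to\theta$, and $\omega_m\to\omega$ by \eqref{e:omega}.
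\end{proof}

\section{Semigroups with many generators}\label{s:lower}

We now turn to semigroups, beginning with the lower bound.

\begin{thm}\label{t:lower}
There are disjoint subsets $B$ and $Z$ of $T_n$ such that $B$ contains the constant maps, any product of two elements of $B\cup Z$ lies in $B$, and $|Z|\ge(c-o(1))n^{n-1/2}$.
\end{thm}

\begin{proof}
Fix $m$, and let $\tau$ be as in Lemma~\ref{l:lex}. For $z\in T_n$, put
\begin{align*}
\lambda(z)&=\lfloor qn\rfloor-(m+1)\,\tau(\im z\cap[m]),\\
g(z)&=g_\tau(\Sigma(\ker z)\cap[m],\ \im z\cap[m]).
\end{align*}
Note that $0\le g(z)\le m$. Define
\[B=\{z:\rank z\le\lambda(z)\},\qquad Z=\{z:\lambda(z)<\rank z\le\lambda(z)+g(z)\}.\]

Let $y,z\in B\cup Z$. Since $\im(yz)\subseteq\im z$, we have $\lambda(yz)\ge\lambda(z)$. So it suffices to show that $\rank(yz)\le\lambda(z)$. Suppose not. Then $\lambda(y)+m\ge\rank y>\lambda(z)$, which forces $\tau(\im y\cap[m])\le\tau(\im z\cap[m])$. Hence $\im y$ misses at least $g(z)$ singleton blocks of $\ker z$. But then $\rank(yz)\le\rank z-g(z)\le\lambda(z)$, a contradiction.

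Each rank $l$ occurring in $Z$ is $qn+O(1)$. So it is central, and $N(n,l)=(1+o(1))M$ by \eqref{e:llt}. For a random map $z$ of such a rank, the sets $\Sigma(\ker z)\cap[m]$ and $\im z\cap[m]$ are independent, and their laws tend to $\mu_p$ and $\mu_q$. Given these two sets, exactly $g(z)$ ranks are permitted in $Z$. Thus $|Z|=(\E g_\tau+o(1))M$. Let $m$ tend to infinity sufficiently slowly, and apply Lemma~\ref{l:lex}.
\end{proof}

\section{Containers for subsemigroups}\label{s:upper}

This section is devoted to the proof of Theorem~\ref{t:cont}. Let $S$ be a subsemigroup of $T_n$, and let $S^1$ be $S$ together with the identity map. We first attach to $S$ an ordering of the flags.

For $m$-tuples $\alpha,\beta$ of distinct points, write $\alpha\to\beta$ if $\beta=\alpha z$ for some $z\in S^1$. Call $\alpha$ and $\beta$ \emph{equivalent} if $\alpha\to\beta$ and $\beta\to\alpha$. For each $m$, order the equivalence classes linearly, so that the class of $\beta$ does not come after the class of $\alpha$ whenever $\alpha\to\beta$. Then order the flags lexicographically by the classes of their initial segments of lengths $1,2,\ldots,n$, breaking ties arbitrarily.

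Identify the flags, in this order, with consecutive half-open subintervals of $[0,1)$ of length $1/n!$. An \emph{$m$-interval} is the union of the flags whose initial $m$-tuples lie in a given equivalence class. For a set $X$, let $G_X$ be the group of permutations of $X$ induced by elements of $S^1$.

\begin{lem}\label{l:order}
The following hold.
\begin{enumerate}
\item The $m$-intervals are intervals, and they refine the $(m-1)$-intervals.
\item If $\alpha\to\beta$, then the $m$-interval of $\beta$ equals or precedes that of $\alpha$.
\item If $\alpha$ has underlying set $X$, then the $m$-interval of $\alpha$ has length at most $|G_X|/m!$.
\end{enumerate}
\end{lem}

\begin{proof}
The relation $\to$ passes to initial segments. So the class of a tuple determines the classes of its initial segments, and (1) follows. For (2), consider the shortest initial segments of $\alpha$ and $\beta$ that are not equivalent, if there are any.

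For (3), the tuples equivalent to $\alpha$ with underlying set $X$ form a regular orbit of $G_X$. Suppose that $\alpha z=\beta$ and $\beta w=\alpha$, where $\beta$ has underlying set $X'$. Then $z$ and $w$ restrict to mutually inverse bijections between $X$ and $X'$, so $|G_{X'}|=|G_X|$. Thus the class of $\alpha$ contains at most $\binom nm|G_X|$ of the $\binom nm m!$ tuples.
\end{proof}

The \emph{data} of $S$ consist of the ordering of the flags, the $m$-intervals for all $m$, and the groups $G_X$ for all $X$. The number of possible data is at most
\[(n!)!\cdot2^{n\cdot n!}\cdot2^{2^nn!}=2^{o(n^{n-2})}.\]

\subsection*{The set $B$}
Call a set $X$ \emph{mobile} if $|G_X|\ge n^2$, and let $B$ consist of the elements of $S$ whose image is mobile. The group $G_X$ acts freely, by right multiplication, on the maps with image $X$. The mobile sets give at most $n^{n-2}$ orbits altogether, and $B$ is a union of some of them.So, given the data, there are at most $2^{n^{n-2}}$ choices for $B$. Moreover, $B$ lies in a semigroup generated by $n^{n-2}+2^nn!$ or fewer elements of $S$. Indeed, take a representative of each orbit in $B$, and an element of $S$ inducing each non-identity element of each $G_X$.

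\subsection*{The set $C$}
For $0\le u<1$, let $F(u)$ be the set of flags meeting $[0,u]$. Its density is at least $u$. Let $e_m(u)$ be the right endpoint of the $m$-interval containing $u$. For a partition $P$ with $l$ blocks, put
\[t(P,u)=t(P,F(u)),\qquad b(P)=\min_ue_{l-t(P,u)}(u).\]
Choose $u$ attaining this minimum, and a flag in $F(u)$ whose first $l-t(P,u)$ entries form a partial transversal of $P$. Extend these entries to an $l$-tuple $\alpha_P$ that is a transversal of $P$. All choices are made by a fixed rule depending only on the data.

Let $C$ consist of the maps $z$ such that $\im z$ is not mobile and, with $P=\ker z$, every flag beginning with $\alpha_Pz$ lies in $[0,b(P))$. Then $C$ depends only on the data. By Lemma~\ref{l:order}(2), applied to the first $l-t(P,u)$ entries of $\alpha_P$, we have $S\subseteq B\cup C$. The next lemma therefore completes the proof of Theorem~\ref{t:cont}.

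\begin{lem}\label{l:size}
Uniformly in $S$, we have $|C|\le(\omega+o(1))M$.
\end{lem}

\begin{proof}
Non-central ranks account for at most $n^{n-1}$ maps. Let $l$ be central, and let $P$ have $l$ blocks. As $z$ runs over the maps with kernel $P$, the tuple $\alpha_Pz$ runs once over all $l$-tuples of distinct points. By Lemma~\ref{l:order}(3), the proportion of these maps lying in $C$ is at most the measure of the set of points $v<b(P)$ whose $l$-interval has length less than $1/n$.

For $v\ge n^{-0.6}$, put $v^-=v-1/n$. Let $\kappa(v)$ be the largest $m\ge0$ such that $v^-$ and $v$ lie in the same $m$-interval. If the $l$-interval of $v$ has length less than $1/n$, then $\kappa(v)<l$. If $v<b(P)$, then $v<e_{l-t(P,v^-)}(v^-)$, and so $l-t(P,v^-)\le\kappa(v)$. Thus every $v\ge n^{-0.6}$ counted above satisfies
\[1\le l-\kappa(v)\le t(P,v^-).\]

For central $l$, let $\pi_l(u,r)$ be the probability that $t(P,u)\ge r$, where $P$ is a random partition with $l$ blocks. For other $l$, put $\pi_l(u,r)=0$. Summing over all ranks, we obtain
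\begin{equation}\label{e:int}
|C|\le n^{n-1}+n^{n-0.6}+M\int_{n^{-0.6}}^1\sum_{r\ge1}\pi_{\kappa(v)+r}(v^-,r)\,dv.
\end{equation}
The first two terms are $o(M)$. By Corollary~\ref{c:tail},
\begin{equation}\label{e:tail}
\pi_l(v^-,r)\le\min\big(1,\ 2v^{-1}e^{-(r-1)/C_0}\big)+n^{-0.8}.
\end{equation}
There are $O(n^{2/3})$ central ranks, so the terms $n^{-0.8}$ contribute $o(1)$ to the integral. The first term in \eqref{e:tail} has sum $O(\log(2/v))$ over $r$, which is integrable.

Fix $\varepsilon>0$. By \eqref{e:tail}, we can choose $N\ge3$ so that the range $v<3/N$ contributes at most $\varepsilon+o(1)$ to the integral. We can then choose $K$ so that the terms with $v\ge3/N$ and $r>K$ contribute at most $\varepsilon+o(1)$.

Apply Theorem~\ref{t:junta} to the sets $F_i=F(i/N)$, for $1\le i<N$, with $\eta=\min(\varepsilon/K,1/(2N))$. We obtain nested families $\cA_i$ with $\mu_q(\cA_i)\ge(i-1)/N$. For $v\ge3/N$, put $i=\lfloor Nv^-\rfloor$. Then $2\le i<N$ and $F_i\subseteq F(v^-)$, so
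\[\sum_{r=1}^K\pi_{\kappa(v)+r}(v^-,r)\le D(\cA_i)+2\varepsilon.\]
Each value of $i$ arises from a set of $v$ of measure at most $1/N$. So the integral in \eqref{e:int} is at most
\[\frac1N\sum_{i=2}^{N-1}D(\cA_i)+4\varepsilon+o(1).\]
Apply Theorem~\ref{t:ext} to $\cA_2,\ldots,\cA_{N-1}$, followed by two copies of the family of all subsets of $J$. It shows that the first term is at most $\omega$. Since $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

\section{Ranks, enumeration and normalizers}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{t:count}]
The upper bound is immediate from Theorem~\ref{t:cont}. For the lower bound, take $B$ and $Z$ as in Theorem~\ref{t:lower}. Then $B\cup Z'$ is a semigroup for each of the $2^{|Z|}$ subsets $Z'$ of $Z$.

These semigroups contain all the constant maps, so every isomorphism $\phi$ between two of them is conjugation by a permutation. This is well known (compare \cite{Su}). Indeed, the constant maps $k_a$ are exactly the right zeros, so $k_a\phi=k_{a\pi}$ for some $\pi\in S_n$. The identity $k_az=k_{az}$ then gives $z\phi=\pi^{-1}z\pi$. Hence there are at least $2^{|Z|}/n!$ isomorphism types.
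\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rank}]
With $B$ and $Z$ as in Theorem~\ref{t:lower}, every generating set of $B\cup Z$ contains $Z$. So $d(n)\ge|Z|$. A generating set of least size is independent. Distinct non-empty subsets of an independent set generate distinct semigroups, so an independent set has at most $\log_2(s(n)+1)$ elements. Now apply Theorem~\ref{t:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:typical}]
Enlarge the sets $C$ in Theorem~\ref{t:cont} so that all have the same size $L=(c+o(1))n^{n-1/2}$. There are $2^{o(L)}$ pairs $(B,C)$, and $s(n)=2^{(1+o(1))L}$. Fix $\varepsilon>0$. There is $\delta>0$ such that at most $2^{(1-\delta)L}$ subsets of $C$ have size differing from $L/2$ by more than $\varepsilon L$.

A semigroup $S$ is determined by its pair and by $S\cap C$. So almost all $S$ satisfy
\[d(S)\le|S\cap C|+O(n^{n-2})\le(1/2+\varepsilon+o(1))L.\]
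If $\Gamma$ generates $S$, then so does $B\cup(\Gamma\cap C)$. So $S$ is also determined by its pair and by $\Gamma\cap C$. Hence almost all $S$ satisfy $d(S)\ge(1/2-\varepsilon)L$.

Finally, suppose that a permutation $g\ne1$ normalizes $S$. Then $S$ is a union of orbits of $\langle g\rangle$, acting by conjugation. It contains every orbit that meets $B$, and each of its other orbits lies in $C$. At most $n^{n-1}$ maps commute with $g$, since the value at a point $a\ne ag$ determines the value at $ag$. So $C$ contains at most $L/2+n^{n-1}$ orbits. Summing over $g$ and over the pairs, we find that at most $2^{(1/2+o(1))L}$ semigroups have a non-trivial normalizer.
\end{proof}

\section{Problems}

The semigroups of Section~\ref{s:lower} contain roughly those maps whose rank is below the mean. We expect that most semigroups look like this, but we have not proved it.

\begin{problem}
Do almost all subsemigroups of $T_n$ have $(1/2+o(1))n^n$ elements?
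\end{problem}

By Theorem~\ref{t:typical} and the argument used for Theorem~\ref{t:count}, a positive answer to the next question would show that almost all of them have trivial automorphism group.

\begin{problem}
Do almost all subsemigroups of $T_n$ contain every constant map?
\end{problem}

Our use of Lemma~\ref{l:reg} gives very weak control of the error terms.

\begin{problem}
Find the order of magnitude of $d(n)-cn^{n-1/2}$.
\end{problem}

The last problem lies between the setting of \cite{AC} and that of this paper.

\begin{problem}
Given a primitive group $G\le S_n$, estimate the largest rank and the number of the subsemigroups of $T_n$ whose group of units is $G$.
\end{problem}

\end{document}
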